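# The critical speed of subsonic flow past two nearly touching bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider steady irrotational compressible flow past two convex bodies at distance $\varepsilon$, and we determine how the critical speed vanishes as $\varepsilon\to0$. In the plane it is asymptotic to an explicit multiple of $\sqrt\varepsilon$. In space, for nondegenerate directions of the stream, its exact order is $\varepsilon^{(1-\alpha)/2}$, where $\alpha$ depends on the curvatures at the contact point. For two balls the order is $\varepsilon^{1-1/\sqrt2}$, and two touching balls in a cross stream admit no subsonic flow at any positive speed.

## 1. Introduction

A gas streaming past two bodies that almost touch is accelerated in the gap. It may reach the speed of sound there even if it is very slow far away. The free-stream speed at which the flow stops being subsonic is called the critical speed. Our purpose is to find its behaviour as the gap closes, in dimensions $n=2$ and $n=3$.

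### 1.1. Gradient estimates for incompressible flow

Write $x=(x',x_n)$. Let $D_1\subset\{x_n>0\}$ and $D_2\subset\{x_n<0\}$ be bounded convex open sets with smooth boundaries, whose closures meet only at the origin. Near the origin $\partial D_i$ is the graph $x_n=f_i(x')$, and we assume that
$$
f_1(x')-f_2(x')=Q(x')+O(|x'|^3)
$$
for a positive definite quadratic form $Q$. For $\varepsilon\ge0$ the fluid occupies
$$
\Omega_\varepsilon=\mathbb R^n\setminus\big((\overline{D_1}+\varepsilon e_n)\cup\overline{D_2}\big).
$$
We set $\mathcal H_\varepsilon=\{w\in H^1_{\rm loc}(\Omega_\varepsilon):\nabla w\in L^2(\Omega_\varepsilon)\}$. The potential of the incompressible flow with velocity $e$ at infinity solves
$$
\Delta u=0\ \text{ in }\Omega_\varepsilon,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega_\varepsilon,\qquad u-e\cdot x\in\mathcal H_\varepsilon. \tag{1.1}
$$

This is also the insulated conductivity problem, whose gradient blow-up has been studied extensively. In the plane the rate is $\varepsilon^{-1/2}$ [1, 23]. In higher dimensions this upper bound was proved in [2] and improved in [17, 22]. Yun [24] found the rate on the shortest segment between two balls. The optimal rate, posed as an open problem in [15], was obtained by Dong, Li and Yang [6, 7], and the endpoint estimate for general shapes is due to Li and Zhao [16].

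Nonlinear laws of power type were treated in [4, 13] for perfect conductors and in [9] for insulators. The survey [8] points out that the nonlinear insulated problem is much less understood than the linear one.

### 1.2. The compressible problem

We normalize the sonic speed and the stagnation density to $1$. The density is $\rho(|\nabla\phi|^2)$, where $\phi$ is the velocity potential, and we put
$$
g(s)=s\rho(s^2),\qquad a(\xi)=\rho(|\xi|^2)\xi .
$$
We assume that $\rho\in C^\infty([0,1])$ is positive and nonincreasing, that $\rho(0)=1$, and that $g'>0$ on $[0,1)$ and $g'(1)=0$. The main example is the polytropic gas, $\rho(t)=(1-\frac{\gamma-1}{\gamma+1}t)^{1/(\gamma-1)}$ with $\gamma>1$.

Let $|e|=1$ and $0\le q<1$. A *subsonic-sonic flow* with free stream $qe$ is a function $\phi$ such that $\phi-qe\cdot x\in\mathcal H_\varepsilon$, $|\nabla\phi|\le1$ a.e., and
$$
\int_{\Omega_\varepsilon}a(\nabla\phi)\cdot\nabla\eta=0\qquad\text{for all }\eta\in C_c^\infty(\mathbb R^n). \tag{1.2}
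$$
The flow is *subsonic* if $\|\nabla\phi\|_\infty<1$. Since $\phi$ is single valued, planar flows have no circulation. The *critical speed* is
$$
q_*(\varepsilon,e)=\sup\{q:\text{ a subsonic flow with free stream }q'e\text{ exists for all }q'\in[0,q]\}.
$$
For a polytropic gas the corresponding critical Mach number is $\sqrt{2/(\gamma+1)}\,q_*(1+O(q_*^2))$.

The theory of Shiffman [21], Bers [3], Finn and Gilbarg [11] and Dong and Ou [5] shows that, for fixed smooth obstacles, subsonic flows exist up to a positive critical speed, at which the maximal speed becomes sonic. The sonic limit is studied in [14], and Elling [10] proved nonexistence for certain planar bodies with corners. To our knowledge, not even the order of $q_*$ as $\varepsilon\to0$ has been determined. It cannot be read off from the estimates for (1.1): at the critical speed the nonlinearity is of order one in the gap, and ellipticity is lost.

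### 1.3. Main results

Let $u^e$ be the solution of (1.1) with $\varepsilon=0$. It is unique up to a constant and linear in $e$.

For $n=2$ write $Q(y)=\kappa y^2$. The domain $\Omega_0$ has two cusps at the origin, and we denote by $J(e)$ the limit of $u^e$ in the right cusp minus its limit in the left one. This linear function of $e$ vanishes for exactly one pair of opposite directions (Appendix A). Let
$$
I=\int_{\mathbb R}g^{-1}\Big(\frac{g(1)}{1+t^2}\Big)\,dt=2\int_0^1\sqrt{\frac{g(1)}{g(s)}-1}\;ds .
$$

**Theorem 1.1.** *Let $n=2$. For every direction $e$,*
$$
\lim_{\varepsilon\to0^+}\frac{\sqrt\varepsilon}{q_*(\varepsilon,e)}=\frac{\sqrt\kappa\,|J(e)|}{I}.
$$
*Moreover, if $J(e)\neq0$ and $\tau>0$, there is $q_0>0$ such that no subsonic-sonic flow exists when $\varepsilon>0$ and*
$$
(1+\tau)\frac{I\sqrt\varepsilon}{\sqrt\kappa\,|J(e)|}\le q\le q_0 .
$$

The incompressible law $g(s)=s$ would give $I=\pi$, whereas here $I<\pi$. So compressibility affects the leading term.

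For $n=3$ write $Q(\theta)=Q(\cos\theta,\sin\theta)$. As in [7], let $\lambda_1$ be the first positive eigenvalue of
$$
-(QY')'=\lambda QY\quad\text{on }\mathbb S^1, \tag{1.3}
$$
and put $\alpha=\sqrt{1+\lambda_1}-1\in(0,\sqrt2-1]$. Let $\mathcal E$ be the space of functions $|y|^\alpha Y(\theta)$ on $\mathbb R^2$, where $Y$ solves (1.3) with $\lambda=\lambda_1$. Modulo constants, the leading term of $u^e$ at the contact point is an element $p^e\in\mathcal E$ that depends linearly on $e$. Its precise definition is (6.7).

**Theorem 1.2.** *Let $n=3$.*

(i) *There are $c,C>0$ such that, for small $\varepsilon>0$ and $q\le c\,\varepsilon^{(1-\alpha)/2}$, a subsonic flow exists and satisfies*
$$
|\nabla\phi(x)|\le Cq\,(\varepsilon+|x|^2)^{(\alpha-1)/2}\qquad\text{for }|x|\le1 .
$$

(ii) *If $p^e\ne0$, there are $C',q_0>0$ such that no subsonic-sonic flow exists when $\varepsilon\ge0$, $q>0$ and $C'\varepsilon^{(1-\alpha)/2}\le q\le q_0$.*

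(iii) *If $p^e=0$, then $q_*(\varepsilon,e)/\varepsilon^{(1-\alpha)/2}\to\infty$ as $\varepsilon\to0^+$.*

*Hence $q_*(\varepsilon,e)$ has exact order $\varepsilon^{(1-\alpha)/2}$ if and only if $p^e\neq0$.*

**Corollary 1.3.** *For two discs of radius $R$ and $e\ne\pm e_2$,*
$$
q_*(\varepsilon,e)=\frac{I+o(1)}{2\pi|e\cdot e_1|}\sqrt{\frac\varepsilon R}.
$$
*For two balls of any radii in $\mathbb R^3$ and $e\neq\pm e_3$, the critical speed has exact order $\varepsilon^{1-1/\sqrt2}$. If $e\perp e_3$ and the balls touch, there is no subsonic-sonic flow for any $q\in(0,1)$.*

We do not identify the leading constant when $n=3$. In that case we verify that $p^e\neq0$ for almost every $e$ only under a symmetry assumption (Proposition 7.1).

The existence statements use a $P$-function with a cut-off and, in the plane, barriers combined with a flux balance. These tools come from Gorb and Novikov [13] and Ciraolo and Sciammetta [4]; Weinkove [22] used a $P$-function for the linear insulated problem. From [6, 7] we take the averaging across the gap and the comparison with the operator $\operatorname{div}(Q\nabla\,\cdot)$.

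Nonexistence in space needs a different argument, because the flow may be sonic on an unknown set. We follow the leading mode down to the scale where the flow becomes nonlinear, and there we obtain an entire solution of a degenerate equation. We show that this solution is odd, whatever the shape of the bodies. A barrier then shows that it cannot be Lipschitz.

Section 2 fixes the notation, Section 3 contains the maximum principles, and Section 4 gives the uniform bounds and the reduced equation. The theorems are proved in Sections 5 and 6, and symmetric bodies are treated in Section 7. Two appendices collect basic facts on the exterior problem and on (1.3).

## 2. Notation and preliminary results

Unless stated otherwise, $c$ and $C$ depend only on the bodies, on $\rho$ and on the truncation chosen below.

*The flux.* The symmetric matrix $Da(\xi)$ has eigenvalues $\rho(|\xi|^2)$ and $g'(|\xi|)$, and $0\le g'\le\rho\le1$. Thus $0\le Da\le\mathrm{Id}$, and $Da$ is positive definite for $|\xi|<1$. In particular $a$ is strictly monotone on the closed unit ball, and
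$$
(a(\xi)-a(\xi_0))\cdot(\xi-\xi_0)\ge c|\xi-\xi_0|^2\qquad\text{for }|\xi|\le1,\ |\xi_0|\le\tfrac12 . \tag{2.1}
$$

*Truncated flows.* We use the classical subsonic cut-off [21]. Given $s_0\in[\frac12,1)$, fix a smooth function $\tilde g$ on $[0,\infty)$ that equals $g$ on $[0,s_0]$ and whose derivative is positive and eventually constant. Put $\tilde a(\xi)=\tilde g(|\xi|)\xi/|\xi|$. Then $c\,\mathrm{Id}\le D\tilde a\le C\,\mathrm{Id}$ and $|D^2\tilde a(\xi)|\le C/|\xi|$.

For $\varepsilon>0$ and $q\le\frac12$, problem (1.2) with $\tilde a$ in place of $a$, and without the constraint on $\nabla\phi$, has a solution that is smooth up to the boundary (Appendix A). We call it the *truncated flow*. It is a subsonic flow whenever $|\nabla\phi|\le s_0$.

We call $\phi$ *admissible* if $q\le\frac12$ and $\phi$ is a subsonic-sonic or a truncated flow. We write $A$ for $a$ or $\tilde a$, respectively. Then $A(\nabla\phi)=\sigma\nabla\phi$, with
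$$
c\le\sigma\le C,\qquad|\sigma-1|\le C\min\{1,|\nabla\phi|^2\}. \tag{2.2}
$$
The estimates for admissible flows also apply to $u^e$, with $\varepsilon=0$, $q=1$ and $\sigma\equiv1$.

Let $Z$ be a smooth divergence-free field with $|Z|\le Cq$, which vanishes in a fixed ball containing the bodies and equals $A(qe)$ outside a larger one. By Appendix A, the weak formulation is equivalent to
$$
\int_{\Omega_\varepsilon}(A(\nabla\phi)-Z)\cdot\nabla\eta=0\qquad\text{for all }\eta\in\mathcal H_\varepsilon . \tag{2.3}
$$

*The neck.* Fix a small $R_0>0$ and let $\varepsilon\le R_0^2$. For $|x'|\le4R_0$ put
$$
h=\varepsilon+f_1-f_2,\qquad\delta=(\varepsilon+|x'|^2)^{1/2},
$$
so that $c\delta^2\le h\le C\delta^2$. For $r\le 4R_0$, $|x_0'|\le2R_0$ and $s\le\frac12$ define
$$
\mathcal N(r)=\{|x'|<r,\ f_2<x_n<\varepsilon+f_1\},\qquad\omega(r)=\operatorname*{osc}_{\mathcal N(r)}\phi,
$$
$$
\mathcal C(x_0',s)=\{x\in\mathcal N(4R_0):|x'-x_0'|<s\,\delta(x_0')\}.
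$$
We write $B_r$ for balls in $\mathbb R^{n-1}$ centred at the origin, and $\overline w(x')=\int_0^1w(x',f_2+th)\,dt$ for the average across the gap. Since $|\nabla f_i|\le C|x'|$,
$$
|\nabla\overline w-\overline{\nabla'w}|\le C|x'|\,\overline{|\nabla w|}. \tag{2.4}
$$
Let $A'$ denote the first $n-1$ components of $A$. Testing (2.3) with functions of $x'$ in the neck gives
$$
\operatorname{div}\big(h\,\overline{A'(\nabla\phi)}\big)=0\quad\text{in }B_{4R_0}. \tag{2.5}
$$
For $n=3$ we use the norms $\|w\|_r=\big(\int_{B_r}Qw^2\big/\int_{B_r}Q\big)^{1/2}$.

*Flat solutions.* We need the following form of Savin's small perturbation theorem.

**Theorem 2.1** ([20]). *Let $F(S,\xi,y)$ be continuous, nondecreasing in the symmetric matrix $S$, and such that $F(0,0,y)=0$. Assume that, for $(S,\xi)$ in a fixed neighbourhood of $(0,0)$ and $y\in B_1$, the function $F$ is uniformly elliptic and has bounded $C^2$ norm. For every $\tau>0$ there is $c>0$, depending only on $\tau$ and on these data, such that every viscosity solution of $F(D^2u,\nabla u,y)=0$ in $B_1$ with $\|u\|_\infty\le c$ satisfies $\|u\|_{C^2(B_{1/2})}\le\tau$.*

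## 3. Maximum principles

**Lemma 3.1.** *If $\phi$ is admissible, then $\omega(r)$ equals the oscillation of $\phi$ on the lateral boundary $\{|x'|=r\}$ of $\mathcal N(r)$.*

*Proof.* Test (2.3) with $(\phi-k)_+\mathbf 1_{\mathcal N(r)}$, where $k$ is the maximum of $\phi$ on the lateral boundary. Argue in the same way for the minimum. ∎

For a truncated flow put $a_{ij}=\partial_j\tilde a_i(\nabla\phi)$, $a_{ijk}=\partial_{jk}\tilde a_i(\nabla\phi)$ and
$$
\mathcal L=a_{ij}\partial_{ij}+a_{ijk}\phi_{ij}\partial_k .
$$
Differentiating $a_{ij}\phi_{ij}=0$ gives $\mathcal L\phi_l=0$ for every $l$. Hence
$$
\mathcal L|\nabla\phi|^2\ge c|D^2\phi|^2 . \tag{3.1}
$$

**Lemma 3.2.** *If $\phi$ is a truncated flow and $x_0\in\mathcal N(R_0)$, then*
$$
|\nabla\phi(x_0)|\le\frac{C}{\delta(x_0')}\operatorname*{osc}_{\mathcal C(x_0',1/2)}\phi .
$$

*Proof.* Put $R=\delta(x_0')/4$, $\mathcal C=\mathcal C(x_0',\frac12)$ and $\omega_0=\operatorname{osc}_{\mathcal C}\phi$. Add a constant so that $|\phi|\le\omega_0$ in $\mathcal C$. Let $\nu$ be the outer normal to the fluid. The function
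$$
\psi=(x_n-f_2)(\varepsilon+f_1-x_n)/h
$$
satisfies $0\le\psi\le h$, $|\nabla\psi|\le C$ and $|D^2\psi|\le C/h$, and $\partial_\nu\psi\le-1$ on the two walls. Set
$$
\zeta=1-\frac{|x'-x_0'|^2}{R^2}+\Lambda\psi,\qquad P=\zeta^2|\nabla\phi|^2+\lambda\phi^2 .
$$

On the walls of $\mathcal C$ we have $|\nu'|\le CR$, so $\partial_\nu\zeta\le C_1-\Lambda$. Differentiating $\nabla\phi\cdot\nu=0$ along $\nabla\phi$ gives $\partial_\nu|\nabla\phi|^2\le2C_2|\nabla\phi|^2$ there. Take $\Lambda=C_1+2C_2+1$, and let $R_0$ be so small that $\Lambda\psi\le1$. Then $\zeta\le2$, $\zeta(x_0)\ge1$, and $\zeta<0$ on the lateral boundary of $\mathcal C$. Also $|\nabla\zeta|\le C/R$ and $|D^2\zeta|\le C/R^2$.

Let $z$ be a maximum point of $P$ on $\overline{\mathcal C}\cap\{\zeta\ge0\}$, and suppose that $\zeta|\nabla\phi|\neq0$ at $z$. The point $z$ is not on a wall, since there we would have
$$
\partial_\nu P\le2\zeta|\nabla\phi|^2(\partial_\nu\zeta+C_2\zeta)<0 .
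$$
So $z$ is an interior point. Using (3.1), the bound $|a_{ijk}|\le C/|\nabla\phi|$ and Young's inequality, we find at $z$
$$
\begin{aligned}
0\ge\mathcal LP&\ge c\zeta^2|D^2\phi|^2+\Big(c\lambda-\frac C{R^2}\Big)|\nabla\phi|^2-C\Big(\frac{\zeta|\nabla\phi|}R+\lambda\omega_0\Big)|D^2\phi|\\
&\ge\Big(c\lambda-\frac{C'}{R^2}\Big)|\nabla\phi|^2-\frac{C'\lambda^2\omega_0^2}{\zeta^2}.
\end{aligned}
$$
Choose $\lambda=2C'/(cR^2)$. Then $\zeta^2|\nabla\phi|^2\le C\lambda\omega_0^2$ at $z$, and this is trivially true if $\zeta|\nabla\phi|$ vanishes at $z$. Therefore $|\nabla\phi(x_0)|^2\le P(x_0)\le P(z)\le C\omega_0^2/R^2$. ∎

For $n=3$ we shall be led to the problem
$$
\operatorname{div}(Q\,a(\nabla v))=0\ \text{ in }\mathbb R^2,\qquad|\nabla v|\le1, \tag{3.2}
$$
understood in the weak sense. Extend $g$ by the constant $g(1)$ on $[1,\infty)$, and extend $\rho$ and $a$ accordingly. Then $a$ is $C^1$ and monotone on $\mathbb R^2$, and $0\le g'\le\rho$ still holds.

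Let $G$ be a bounded open set, and let $w\in C^2(G)\cap C(\overline G)$ satisfy $\operatorname{div}(Qa(\nabla w))>0$ in $G$ and $w\le v$ on $\partial G$. Testing both relations with $(w-v-t)_+$, $t>0$, shows that $w\le v$ in $G$. The same holds with the inequalities reversed. In particular, $v$ is a viscosity solution of
$$
\operatorname{tr}(Da(\nabla v)D^2v)+\nabla\log Q\cdot a(\nabla v)=0\quad\text{in }\mathbb R^2\setminus\{0\}. \tag{3.3}
$$

**Lemma 3.3.** *Let $Q=\kappa_1y_1^2+\kappa_2y_2^2$, $G=B_R\cap\{y_1>0\}$ and $t>0$. No solution of (3.2) satisfies both $v(0)=0$ and $v\ge ty_1$ on $\partial G$.*

*Proof.* Let $r=|y|$ and $w=ky_1r^{-\mu}$, where $0<\mu\le\frac12$ and $k=tR^\mu$. Then $w=ty_1$ on $\partial G$. In $G$, direct differentiation gives
$$
w_1\ge\tfrac12kr^{-\mu},\qquad|w_2|\le\mu ky_1r^{-\mu-1},
$$
$$
|w_{11}|+|w_{22}|\le C\mu ky_1r^{-\mu-2},\qquad|w_{12}|\le C\mu kr^{-\mu-1}.
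$$
Write $\rho=\rho(|\nabla w|^2)>0$. The diagonal entries of $Da(\nabla w)$ lie in $[0,\rho]$. The off-diagonal entry is at most $\rho|w_2|/w_1\le\rho y_1/r$ in absolute value. Since $\nabla Q\cdot\nabla w=2ky_1r^{-\mu}(\kappa_1-\mu Q/r^2)$, we obtain
$$
\operatorname{div}(Qa(\nabla w))\ge\rho ky_1r^{-\mu}(2\kappa_1-C\mu)>0
$$
for small $\mu$. By comparison, $v(y_1,0)\ge ky_1^{1-\mu}$ for $0<y_1<R$. This contradicts $v(0)=0$ and $|\nabla v|\le1$. ∎

## 4. Uniform bounds and the reduced equation

We first control the flow away from the contact point.

**Lemma 4.1.** *Let $\phi$ be admissible.*

(a) *We have $\|\nabla\phi-qe\|_{L^2(\Omega_\varepsilon)}\le Cq$ and $\omega(4R_0)\le Cq$.*

(b) *If $\phi$ is a truncated flow, then $|\nabla\phi|\le C_rq$ outside $\mathcal N(r)$ for each $r>0$, and $\nabla\phi\to qe$ at infinity.*

(c) *Let $\phi_k$ be admissible flows with $\varepsilon_k\to0$, $q_k>0$ and $q_k\to0$. After adding constants, $\phi_k/q_k$ is bounded in the neck and converges to $u^e$ there. In the variables $(x',t)$, with $x_n=f_2+th$, the convergence is uniform away from $x'=0$.*

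*Proof.* The energy bound follows from (2.3) with $\eta=\phi-qe\cdot x$, together with (2.1) or the ellipticity of $\tilde a$.

Away from the origin the domains $\Omega_\varepsilon$ are uniformly smooth, and $\Omega_\varepsilon\setminus\mathcal N(r)$ is connected. Normalize $\phi$ to have zero mean on a fixed ball in the fluid. By (2.2), the Poincaré inequality and the De Giorgi–Nash estimates [12], the function $\phi/q$ is bounded and Hölder continuous on bounded subsets of $\overline{\Omega_\varepsilon}\setminus\mathcal N(r)$, uniformly in $\varepsilon$ and $q$. Lemma 3.1 completes the proof of (a).

For a truncated flow, $\phi/q$ solves an equation with ellipticity constants independent of $q$. The $C^1$ estimates for the conormal problem [18] give (b) on bounded sets. The components of $\nabla\phi-qe$ solve $\partial_i(a_{ij}\partial_jw)=0$. So far from the bodies they are bounded by their $L^2$ norms on unit balls, and the rest of (b) follows.

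In (c), a subsequence of $u_k=\phi_k/q_k$ converges as stated, and weakly in energy, to some $u$ with $u-e\cdot x\in\mathcal H_0$. By (2.2), $|(\sigma_k-1)\nabla u_k|\le Cq_k|\nabla u_k|^2$, and the integral of the right-hand side over any bounded set tends to $0$. Hence $u$ solves (1.1) with $\varepsilon=0$, and $u=u^e$ up to a constant. ∎

The next estimates hold even when the flow is sonic.

**Lemma 4.2.** *There is $\beta\in(0,\frac14)$ such that, for admissible $\phi$, any constant $k$, and $|x_0'|\le2R_0$ with $\delta_0=\delta(x_0')>0$,*
$$
\sup_{\mathcal C(x_0',1/4)}|\phi-k|+\delta_0\Big(\frac{1}{|\mathcal C(x_0',\frac14)|}\int_{\mathcal C(x_0',1/4)}|\nabla\phi|^{2+2\beta}\Big)^{\frac1{2+2\beta}}\le C\Big(\frac{1}{|\mathcal C(x_0',\frac12)|}\int_{\mathcal C(x_0',1/2)}|\phi-k|^2\Big)^{\frac12}. \tag{4.1}
$$
*If $n=3$ and $4\sqrt\varepsilon\le r\le R_0$, then*
$$
\int_{\mathcal N(r)}|\nabla\phi|^s\le Cr^{4-s}\omega(2r)^s\qquad(2\le s\le2+2\beta), \tag{4.2}
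$$
$$
\omega(r/2)\le C\|\overline\phi-k\|_r+Cr\,\omega(2r). \tag{4.3}
$$

*Proof.* We flatten and reflect as in [2, 17]. The map $x\mapsto(x',\delta_0^2(x_n-f_2)/h)$ is uniformly bi-Lipschitz on $\mathcal C(x_0',\frac12)$ and sends the walls to parallel planes. Repeated even reflection turns $\operatorname{div}(\sigma\nabla\phi)=0$ into a uniformly elliptic equation with measurable coefficients in a full cylinder of radius $\delta_0/2$. The extended solution has period $2\delta_0^2$ in the last variable. Now (4.1) follows from Moser's local bound, Caccioppoli's inequality and Meyers' theorem [12, 19].

To get (4.2), cover $\mathcal N(r)$, up to a null set, by cylinders $\mathcal C(x_0',\frac14)$ with $|x_0'|<r$ and bounded overlap. Summing (4.1) gives
$$
\int_{\mathcal N(r)}|\nabla\phi|^s\le C\omega(2r)^s\int_{B_{2r}}\delta^{2-s}\,dx'\le Cr^{4-s}\omega(2r)^s .
$$

For (4.3), apply (4.1) with $|x_0'|=r/2$. Then $\mathcal C(x_0',\frac12)\subset\{r/5<|x'|<r\}$, where $h$ and $Q$ are comparable to $r^2$. By the Poincaré inequality across the gap and (4.2), the mean of $|\phi-\overline\phi|^2$ on this cylinder is at most $Cr^2\omega(2r)^2$. Lemma 3.1 concludes the proof. ∎

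**Lemma 4.3.** *Let $\phi_k$ be subsonic-sonic flows with any speeds $q_k<1$, or truncated flows with the same $\tilde a$. Assume that $|\nabla\phi_k|\le L$, and that $\varepsilon_k>0$ if $n=2$. Let $\ell_k\to0$ and $\varepsilon_k/\ell_k^2\to s<\infty$. Then a subsequence of*
$$
v_k(y)=\big(\overline{\phi_k}(\ell_ky)-\overline{\phi_k}(0)\big)/\ell_k
$$
*converges locally uniformly to a function $v$ with $|\nabla v|\le L$, and*
$$
\ell_k^{-2}\big(h\,\overline{A'(\nabla\phi_k)}\big)(\ell_k\,\cdot)\to(s+Q)A(\nabla v)\quad\text{in }L^1_{\rm loc}(\mathbb R^{n-1}).
$$
*In particular, $\operatorname{div}((s+Q)A(\nabla v))=0$ in $\mathbb R^{n-1}$.*

*Proof.* By (2.4), $|\nabla v_k|\le L(1+C\ell_k|y|)$, which gives the limit $v$. When $n=3$ and $\varepsilon_k=0$, this bound also defines $\overline{\phi_k}(0)$. Put
$$
\xi_k(y,t)=\nabla\phi_k(\ell_ky,f_2+th),\qquad\xi(y)=(\nabla v(y),0),\qquad h_k(y)=\ell_k^{-2}h(\ell_ky).
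$$
Then $h_k\to s+Q$ locally uniformly. For $0\le\eta\in C_c^\infty(\mathbb R^{n-1})$, test (2.3) with
$$
\eta(x'/\ell_k)\,\big[\phi_k-\overline{\phi_k}(0)-\ell_kv(x'/\ell_k)\big].
$$
The bracket is $o(\ell_k)$ on the support, because $|\phi_k-\overline{\phi_k}|\le Lh$. Therefore
$$
\iint\eta h_k\,A(\xi_k)\cdot(\xi_k-\xi)\,dy\,dt\to0 .
$$
The same holds with $A(\xi)$ in place of $A(\xi_k)$. Indeed, $A(\xi)$ is horizontal and independent of $t$, and $\int_0^1\xi_k'\,dt\rightharpoonup\nabla v$ by (2.4). Subtracting and using strict monotonicity, we find that $\xi_k\to\xi$ locally in measure. The conclusions follow from dominated convergence and (2.5). ∎

## 5. Proof of Theorem 1.1

Here $n=2$ and $\varepsilon>0$. By (2.5), the mass flux through the gap, $m=h\,\overline{A_1(\nabla\phi)}$, is constant.

*Step 1: the drop of the potential along the neck.* Let $\phi$ be admissible. By (4.1) and Lemma 4.1(a), the mean of $|\nabla\phi|^2$ on $\mathcal C(x_0',\frac14)$ is at most $Cq^2/\delta(x_0')^2$. Taking $x_0'=0$ gives $|m|\le Cq\sqrt\varepsilon$. By (2.2) and (2.4),
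$$
\frac{d\overline\phi}{dx_1}=\frac mh+O\big(|x_1|\,\overline{|\nabla\phi|}+\overline{|\nabla\phi|^2}\big).
$$
Integrating over dyadic intervals, we obtain, for $\sqrt\varepsilon\le r_1<r_2\le R_0$,
$$
|\overline\phi(\pm r_2)-\overline\phi(\pm r_1)|\le Cq\Big(r_2+\frac{\sqrt\varepsilon+q}{r_1}\Big).
$$

Now let $\phi_k$ be as in Lemma 4.3, with $q_k>0$, $\ell_k\ge\sqrt{\varepsilon_k}$ and $q_k/\ell_k\to t<\infty$. Take $r_1=R\ell_k$. Let $k\to\infty$, using Lemma 4.1(c), then let $r_2\to0$ and $R\to\infty$. This gives
$$
\lim_{R\to\infty}\big(v(R)-v(-R)\big)=tJ(e). \tag{5.1}
$$
Lemma 4.3 also gives
$$
(s+\kappa y^2)A(v'(y))=m_\infty\quad\text{a.e.},\qquad m_\infty=\lim m_k/\ell_k^2 . \tag{5.2}
$$

*Step 2: nonexistence.* Let $J(e)\ne0$ and $C_*=I/(\sqrt\kappa|J(e)|)$. If the second assertion of the theorem fails, there are subsonic-sonic flows with $q_k\to0$ and $q_k\ge(1+\tau)C_*\sqrt{\varepsilon_k}$. Take $\ell_k=\max\{\sqrt{\varepsilon_k},q_k\}$ and pass to a subsequence. Then $t>0$ and $t\ge(1+\tau)C_*\sqrt s$.

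Since $|a(v')|\le g(1)$, letting $y\to0$ in (5.2) gives $|m_\infty|\le sg(1)$. By (5.1),
$$
t|J(e)|\le\int_{\mathbb R}g^{-1}\Big(\frac{s\,g(1)}{s+\kappa y^2}\Big)dy=I\sqrt{s/\kappa}.
$$
Thus $t\le C_*\sqrt s$, a contradiction.

*Step 3: a sharp pointwise bound.* We show that every truncated flow satisfies
$$
\sup_{\Omega_\varepsilon}\tilde g(|\nabla\phi|)\le(1+C\varepsilon)\frac{|m|}\varepsilon+Cq. \tag{5.3}
$$
Let $\Psi$ be the stream function, defined by $\nabla\Psi=\tilde a(\nabla\phi)^\perp$. It is single valued and takes constant values $\Psi_1,\Psi_2$ on the two bodies, with $|\Psi_1-\Psi_2|=|m|$. It solves $\operatorname{div}\tilde a^{-1}(\nabla\Psi)=0$, which we regard as a linear uniformly elliptic equation $c_{ij}(x)\Psi_{ij}=0$.

Let $d$ be the distance from $D_2$. By convexity, $d$ is smooth outside $D_2$, with bounded Hessian. Hence $\Phi(d)=1-e^{-\Lambda d}$ is a supersolution for a large fixed $\Lambda$.

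By Lemma 4.1(b), $|\Psi-\Psi_2|\le Cq$ on $\overline{\Omega_\varepsilon}\cap\{d=1\}$. Comparison in $\Omega_\varepsilon\cap\{d<1\}$ gives $|\Psi-\Psi_2|\le|m|+Cq\,\Phi(d)$. A second comparison, in the collar $\{0<d<\varepsilon\}\subset\Omega_\varepsilon$, gives
$$
|\Psi-\Psi_2|\le\Big(\frac{|m|}{\Phi(\varepsilon)}+Cq\Big)\Phi(d).
$$
So $|\nabla\Psi|=\tilde g(|\nabla\phi|)$ obeys the bound (5.3) on $\partial D_2$. The same argument applies to the other body. Since $\nabla\phi\to qe$ at infinity, (3.1) and the maximum principle yield (5.3).

*Step 4: existence.* Let $T>0$ satisfy $T\sqrt\kappa|J(e)|<I$. By monotone convergence we can choose $s_0\in[\frac12,1)$ such that
$$
\int_{\mathbb R}g^{-1}\Big(\frac{g(s_0)}{1+\kappa y^2}\Big)dy>T|J(e)|. \tag{5.4}
$$
We claim that, for small $\varepsilon$ and all $q\le T\sqrt\varepsilon$, the truncated flow satisfies $|\nabla\phi|\le s_0$.

Otherwise there is a sequence of counterexamples with $\varepsilon_k\to0$. By Lemmas 3.2 and 4.1, $|\nabla\phi_k|\le CT$. We may therefore apply Step 1 with $\ell_k=\sqrt{\varepsilon_k}$, $s=1$ and $t\le T$. If $|m_\infty|\ge g(s_0)$, then (5.2) and (5.4) contradict (5.1). Hence $|m_\infty|<g(s_0)$, and (5.3) gives $\sup\tilde g(|\nabla\phi_k|)<g(s_0)$ for large $k$. This proves the claim.

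Thus $q_*\ge T\sqrt\varepsilon$ for small $\varepsilon$. Together with Step 2, this proves the theorem. ∎

## 6. Proof of Theorem 1.2

Here $n=3$, and we truncate at $s_0=\frac12$. For $p\in\mathcal E$ put $|p|=\|p\|_1$, so that $\|p\|_r=|p|r^\alpha$. Let $\alpha'>\alpha$ be the exponent defined in Appendix B.

*Step 1: passing from one scale to the next.* Let $\phi$ be admissible, and let $k_r+p_r$ be the orthogonal projection of $\overline\phi$ onto $\mathbb R\oplus\mathcal E$ for the norm $\|\cdot\|_r$. Put
$$
X(r)=r^{-\alpha}\|\overline\phi-k_r-p_r\|_r,\qquad\Theta(r)=r^{-\alpha}\omega(r),\qquad\chi(r)=r+\frac{\sqrt\varepsilon}r+\Big(\frac{\omega(2r)}r\Big)^\beta .
$$
Clearly $X(r)+|p_r|\le C\Theta(r)$. We claim that, for $4\sqrt\varepsilon\le r\le R_0$,
$$
|p_{r/2}-p_r|\le C\chi(r)\Theta(2r), \tag{6.1}
$$
$$
X(r/2)\le2^{\alpha-\alpha'}X(r)+C\chi(r)\Theta(2r), \tag{6.2}
$$
$$
\Theta(r/2)\le C\big(X(r)+|p_r|\big)+Cr\,\Theta(2r). \tag{6.3}
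$$

The last inequality is (4.3). For the others, use (2.2) and (2.4) to write (2.5) as
$$
\operatorname{div}\big((\varepsilon+Q)(\nabla\overline\phi+F)\big)=0,\qquad|F|\le C|x'|\,\overline{|\nabla\phi|}+C\,\overline{|\nabla\phi|^{1+\beta}} .
$$
Let $W$ solve $\operatorname{div}(Q\nabla W)=0$ in $B_r$ with $W=\overline\phi$ on $\partial B_r$, as in Appendix B. Put $z=\overline\phi-W$. Testing both equations with $z$ gives
$$
\int_{B_r}(\varepsilon+Q)|\nabla z|^2\le2\int_{B_r}(\varepsilon+Q)|F|^2+2\varepsilon\int_{B_r}|\nabla W|^2 .
$$
By (4.2), the first term on the right is at most $Cr^2\chi(r)^2\omega(2r)^2$. By (B.1), the minimality of $W$ and (4.2), the second is at most $C\varepsilon\,\omega(2r)^2$.

The one-dimensional Hardy inequality along rays gives $\int_{B_r}Qz^2\le Cr^2\int_{B_r}Q|\nabla z|^2$. Hence
$$
\|z\|_{r/2}\le4\|z\|_r\le C\chi(r)\,\omega(2r).
$$
The projection of $W$ onto $\mathbb R\oplus\mathcal E$ is the same on $B_r$ and on $B_{r/2}$, and the remainder satisfies (B.3). This proves (6.1) and (6.2).

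*Step 2: iteration.* Put $b=\min\{\beta(1-\alpha),(\alpha'-\alpha)/2\}$. Let $r_0\le R_0$ and $r_j=2^{-j}r_0$, and assume that
$$
\Theta(r_0)\le M,\qquad\ell\ge\max\{\sqrt\varepsilon,\,M^{1/(1-\alpha)}\}.
$$
We claim that there are $K$ and $C$, independent of $r_0$, $M$ and $\ell$, such that
$$
\Theta(r)\le CM\qquad\text{for }\ell\le r\le r_0, \tag{6.4}
$$
and, whenever $1\le i\le j$ and $r_j\ge K\ell$,
$$
|p_{r_j}-p_{r_i}|\le CM\big(r_i+(\ell/r_j)^b\big),\qquad X(r_j)\le CM\big(2^{-bj}+(\ell/r_j)^b\big). \tag{6.5}
$$

Indeed, if $j\ge1$ and $r_j\ge4\ell$, then (6.1)–(6.3) give
$$
\Theta(r_{j+1})\le C_0\Big(M+\sum_{i=1}^j\chi(r_i)\Theta(r_{i-1})\Big),
$$
where $C_0\ge1$ does not increase when $R_0$ is decreased. Suppose that $\Theta(r_i)\le2C_0M$ for $i\le j$, which is true for $j=1$. If $r_j\ge K\ell$, then
$$
\chi(r_i)\le r_i+C(\ell/r_i)^b\qquad(1\le i\le j). \tag{6.6}
$$
So $\sum_{i=1}^j\chi(r_i)\le R_0+CK^{-b}\le1/(2C_0)$, provided $R_0$ is small and $K$ is large. It follows that $\Theta(r_{j+1})\le2C_0M$, and the induction continues.

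Since $\omega$ is nondecreasing, (6.4) follows. Summing (6.1) and iterating (6.2), with the help of (6.6), gives (6.5).

For $u^e$ the nonlinear error is absent, so we may take $\chi(r)=r$ and $\ell=0$. With $r_0=R_0$, we conclude that $p_{r_j}(u^e)$ converges to some $p^e\in\mathcal E$, and that
$$
|p_{r_j}(u^e)-p^e|\le Cr_j,\qquad\inf_k\|\overline{u^e}-k-p^e\|_r=o(r^\alpha)\quad\text{as }r\to0. \tag{6.7}
$$
The second relation determines $p^e$ uniquely and shows that it is linear in $e$.

*Step 3: proof of (i) and (iii).* Let $\phi$ be a truncated flow with $\Theta(r_0)\le M\le\varepsilon^{(1-\alpha)/2}$ and $4\sqrt\varepsilon\le r_0$. Lemma 3.2 and (6.4), with $\ell=\sqrt\varepsilon$, give
$$
|\nabla\phi|\le C_1M\delta^{\alpha-1}\quad\text{in }\mathcal N(r_0/4), \tag{6.8}
$$
with $C_1$ independent of $r_0$. By Lemma 4.1(a) we may take $r_0=R_0$ and $M=Cq$. If $q\le c\,\varepsilon^{(1-\alpha)/2}$ with $c$ small, then (6.8) and Lemma 4.1(b) give $|\nabla\phi|\le\frac12$ everywhere. This proves (i).

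Now let $p^e=0$, and fix $T,\tau>0$. By (6.3) and (6.7), there is $r_0$ such that $\Theta(r_0)<\tau$ for $u^e$. By Lemmas 3.1 and 4.1(c), the truncated flows with $q\le T\varepsilon^{(1-\alpha)/2}$ satisfy $\Theta(r_0)\le2\tau q$ once $\varepsilon$ is small. Choose $\tau$ so that $2\tau T\le\min\{1,1/(2C_1)\}$. Then (6.8) and Lemma 4.1(b) again give $|\nabla\phi|\le\frac12$ for small $\varepsilon$. Since $T$ is arbitrary, (iii) follows.

*Step 4: blow-up at the nonlinear scale.* Suppose that $p^e\ne0$ and that (ii) fails. Then there are subsonic-sonic flows $\phi_k$ with
$$
0<q_k\le1/k,\qquad q_k\ge k\,\varepsilon_k^{(1-\alpha)/2}.
$$
Apply Step 2 with $r_0=R_0$ and $M_k=Cq_k$. Choose $\ell_k$ among the radii $r_j$ so that $M_k\le\ell_k^{1-\alpha}\le2M_k$. Then $\varepsilon_k/\ell_k^2\to0$ and, along a subsequence, $q_k\ell_k^{\alpha-1}\to t>0$. Lemma 4.3 yields a solution $v$ of (3.2).

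For fixed $i$, Lemma 4.1(c) gives $p_{r_i}(\phi_k)/q_k\to p_{r_i}(u^e)$. Use (6.4) and (6.5) at the radius $R\ell_k$, where $R\ge K$ is a power of $2$. Let $k\to\infty$, and then let $i\to\infty$ using (6.7). With $p=tp^e\ne0$ we obtain
$$
\operatorname*{osc}_{B_R}v\le CR^\alpha,\qquad\inf_k\|v-k-p\|_R\le CR^{\alpha-b}. \tag{6.9}
$$
After enlarging $C$, these bounds hold for all large $R$.

By Lemma B.1 we may rotate the $y$-plane so that $Q$ is diagonal and $p$ is odd in $y_1$. Moreover, $p$ is then positive for $y_1>0$ and has simple zeros on the unit circle.

*Step 5: regularity at infinity.* For $|y_0|=R$ large, consider
$$
z\mapsto\tfrac2R\big(v(y_0+\tfrac R2z)-v(y_0)\big),\qquad z\in B_1 .
$$
By (6.9) this function is $O(R^{\alpha-1})$. It is a viscosity solution of (3.3) with $Q$ replaced by $Q(y_0/R+z/2)$. These operators satisfy the hypotheses of Theorem 2.1 uniformly in $y_0$. Therefore $v$ is $C^2$ near infinity, and
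$$
|\nabla v(y)|+|y||D^2v(y)|\to0\qquad\text{as }|y|\to\infty . \tag{6.10}
$$

Choose constants $k_R$ realizing the infimum in (6.9) on $B_{2R}$. The functions $R^{-\alpha}(v(R\,\cdot)-k_R)$ are uniformly bounded on $B_2$. By (3.3) and (6.10), in $B_2\setminus B_{1/2}$ they solve linear uniformly elliptic equations with uniformly Lipschitz coefficients. The Schauder estimates and (6.9) give
$$
R^{-\alpha}(v(R\,\cdot)-k_R)\to p\quad\text{in }C^1(\partial B_1). \tag{6.11}
$$

*Step 6: the limit is odd.* The function $\hat v(y)=-v(-y_1,y_2)$ also solves (3.2). Put $w=v-\hat v$ and
$$
\mathsf A=\int_0^1Da(\nabla\hat v+s\nabla w)\,ds .
$$
Then $\operatorname{div}(Q\mathsf A\nabla w)=0$. The matrix $\mathsf A$ is symmetric, $0\le\mathsf A\le\mathrm{Id}$, and $\mathsf A\to\mathrm{Id}$ at infinity by (6.10). Let
$$
E(R)=\int_{B_R}Q\,\mathsf A\nabla w\cdot\nabla w .
$$
Since $p$ is odd in $y_1$, (6.9) gives $\inf_k\|w-k\|_R\le CR^{\alpha-b}$. By Caccioppoli's inequality,
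$$
E(R)\le CR^{2+2\alpha-2b}. \tag{6.12}
$$

Suppose that $E\not\equiv0$. For large $R$, let $\partial_\tau$ denote the arclength derivative on $\partial B_R$, and set
$$
T=R\int_{\partial B_R}Q(\partial_\tau w)^2,\qquad S=R\int_{\partial B_R}Q(\mathsf A\nabla w\cdot\nu)^2 .
$$
Then $RE'(R)\ge(1-o(1))(T+S)$.

Let $W$ solve $\operatorname{div}(Q\nabla W)=0$ in $B_R$ with $W=w$ on $\partial B_R$. Since $w$ minimizes its own energy and $\mathsf A\le\mathrm{Id}$, inequality (B.2) gives
$$
E\le\int_{B_R}Q|\nabla W|^2\le\frac T{\alpha+2}.
$$
Next, $E=\int_{\partial B_R}Q(w-k)\,\mathsf A\nabla w\cdot\nu$ for every constant $k$. Take for $k$ the $Q$-weighted mean of $w$ on $\partial B_R$. The variational characterization of $\lambda_1$ then gives $\lambda_1E^2\le TS$.

Recall that $\lambda_1=\alpha(\alpha+2)$. The function $T\mapsto T+\lambda_1E^2/T$ is increasing for $T\ge(\alpha+2)E$, so
$$
T+S\ge T+\frac{\lambda_1E^2}T\ge(2\alpha+2)E .
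$$
Hence $E(R)\ge cR^{2+2\alpha-b}$ for large $R$, which contradicts (6.12).

Thus $E\equiv0$, and $\nabla w=0$ by the strict monotonicity of $a$. Since $v(0)=0$, we have $w\equiv0$. That is, $v$ is odd in $y_1$.

*Step 7: conclusion.* Both $v$ and $p$ vanish on $\{y_1=0\}$, so (6.11) holds with $k_R=0$. The function $p$ is positive on the right half of the unit circle and has simple zeros at its endpoints. Hence, for one large $R$ and some $t'>0$, we have $v\ge t'y_1$ on the boundary of $B_R\cap\{y_1>0\}$. This contradicts Lemma 3.3 and proves (ii). ∎

## 7. Symmetric bodies

With a plane of symmetry, we can verify the nondegeneracy condition and remove the restriction $q\le q_0$.

**Proposition 7.1.** *Assume that both bodies are invariant under $x_1\mapsto-x_1$, and let $e=e_1$.*

(a) *If $n=3$ and $Q=\kappa_1y_1^2+\kappa_2y_2^2$ with $\kappa_1\ge\kappa_2$, then $p^{e_1}\ne0$. Consequently $p^{e'}\neq0$ for all directions $e'$ outside a proper subspace.*

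(b) *For every $q_0>0$ there is $\varepsilon_0>0$ such that no subsonic-sonic flow exists for $q_0\le q<1$ and $0<\varepsilon\le\varepsilon_0$. If $n=3$, this also holds for $\varepsilon=0$.*

*Proof.* By uniqueness (Appendix A), a subsonic-sonic flow is odd in $x_1$ after adding a constant. Take $\eta=(qx_1-\phi)_+\mathbf 1_{\{x_1>0\}}$ in (2.3). The divergence theorem gives
$$
\int_{\Omega_\varepsilon}\big(a(\nabla\phi)-a(qe_1)\big)\cdot\nabla\eta=-g(q)\int_{\partial\Omega_\varepsilon}\eta\,\nu_1 .
$$
The right-hand side is nonnegative, since convexity and symmetry give $\nu_1\le0$ on $\{x_1>0\}$. Strict monotonicity then forces $\eta=0$. Hence $\phi\ge qx_1$ on $\{x_1>0\}$. In the same way, $u^{e_1}\ge x_1$ there.

(a) Suppose that $p^{e_1}=0$. Then $|p_{r_j}|\le Cr_j$ by (6.7). As $u^{e_1}$ is odd in $x_1$, only odd modes occur in the function $W$ of Step 1 in Section 6. By Lemma B.1, we may therefore replace $\alpha'$ in (6.2) by an exponent $\alpha''>1$.

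The error in (6.2) is $O(r)$ for $u^{e_1}$. It follows that $X(r_j)\le Cr_j^s$ for some $s\in(1-\alpha,1)$. Now (6.3) gives $\omega(r_j)=o(r_j)$. This is impossible, because $u^{e_1}$ is odd and $u^{e_1}\ge x_1$ on $\{x_1>0\}$.

(b) Otherwise there are flows with $q_k\ge q_0$ and $\varepsilon_k\to0$. Apply Lemma 4.3 with any $\ell_k\to0$ such that $\varepsilon_k/\ell_k^2\to0$. The limit $v$ is odd in $y_1$ and satisfies $v\ge q_0y_1$ for $y_1>0$. For $n=3$ this contradicts Lemma 3.3. For $n=2$ the function $y^2a(v')$ is constant and $a(v')$ is bounded, so $v'=0$, again a contradiction. ∎

*Proof of Corollary 1.3.* For two discs of radius $R$ we have $\kappa=1/R$ and $u^{e_1}=\operatorname{Re}\big(\pi R\coth(\pi R/z)\big)$, with $z=x_1+ix_2$. Hence $J(e_1)=2\pi R$. By symmetry $J(e_2)=0$, and Theorem 1.1 applies.

For two balls, $\alpha=\sqrt2-1$. The function $p^{e_3}$ is rotation invariant, so it vanishes. By Proposition 7.1(a), rotation and linearity, $p^e\neq0$ for $e\neq\pm e_3$. The assertions follow from Theorem 1.2 and Proposition 7.1(b). ∎

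## Appendix A. Basic facts on the exterior problem

*Density.* Restrictions of functions in $C_c^\infty(\mathbb R^n)$ are dense in $\mathcal H_\varepsilon$ for the seminorm $\|\nabla w\|_{L^2}$. Indeed, by truncation we may assume that $w$ is bounded. If $\varepsilon=0$, a cut-off at distance $r$ from the origin produces an error with energy $O(r^{n-1})+o(1)$. At infinity we use a logarithmic cut-off when $n=2$. When $n=3$ we first subtract a constant, so that $w\in L^6$ near infinity, and then use an ordinary cut-off. The resulting function can be extended across the smooth part of the boundary and mollified.

For $\eta\in C_c^\infty(\mathbb R^n)$ we have $\int_{\Omega_\varepsilon}Z\cdot\nabla\eta=0$. Also $A(\nabla\phi)-Z\in L^2$, since $A$ is Lipschitz. This gives (2.3).

*Existence and uniqueness.* If two flows have the same free stream, test (2.3) with their difference. Strict monotonicity shows that they differ by a constant.

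The map $w\mapsto\tilde a(qe+\nabla w)-Z$ defines a Lipschitz, strongly monotone operator on the Hilbert space $\mathcal H_\varepsilon/\mathbb R$. Hence the truncated flow exists. It is smooth up to the boundary by [18] and Schauder theory. The same argument gives the existence of $u^e$.

*The jump $J$.* Let $n=2$, and identify $\mathbb R^2$ with $\mathbb C$. Let $F$ map $\{|\zeta|>1\}$ conformally onto $\Omega_0$, with $F(\zeta)\sim c\zeta$ at infinity and $c>0$. By conformal invariance,
$$
u^e\circ F=c\operatorname{Re}(\bar e\zeta+e/\zeta)
$$
up to a constant. The map $F$ extends continuously to the unit circle, and the two cusps correspond to distinct points $\zeta_+$ and $\zeta_-$ of it. So the limits defining $J$ exist, and $J(e)=2c\,e\cdot(\zeta_+-\zeta_-)$.

## Appendix B. The weighted eigenvalue problem

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of (1.3), with eigenfunctions $Y_j$ orthonormal in $L^2(Q\,d\theta)$. Put $\alpha_j=\sqrt{1+\lambda_j}-1$, so that $\lambda_j=\alpha_j(\alpha_j+2)$. Let $\alpha'$ be the least $\alpha_j$ larger than $\alpha$. The symmetry statement in the next lemma is essentially contained in [7, Section 5]. We include a short proof.

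**Lemma B.1.** *Let $Q=\kappa_1y_1^2+\kappa_2y_2^2$ with $\kappa_1\ge\kappa_2$. Then $0<\alpha\le\sqrt2-1$.*

*The space $\mathcal E$ contains a function that is odd in $y_1$, positive for $y_1>0$, and has simple zeros on the unit circle. If $\kappa_1>\kappa_2$, this function spans $\mathcal E$. If $\kappa_1=\kappa_2$, then $\alpha=\sqrt2-1$ and $\mathcal E$ consists of its rotations and their multiples.*

*All the other eigenfunctions that are odd in $y_1$ have exponent larger than $1$.*

*Proof.* The functions $\cos\theta$ and $\sin\theta$ have zero $Q$-weighted mean. Adding their Rayleigh inequalities gives $\lambda_1\le1$.

The substitution $z=\sqrt Q\,Y$ turns (1.3) into
$$
-z''+Vz=(\lambda+1)z,\qquad V=\kappa_1\kappa_2/Q^2>0 .
$$
Splitting by parity in $y_1$ and $y_2$ gives four problems on $(0,\pi/2)$, with a Dirichlet or Neumann condition at each end. Compare them with the case $V=0$. Every eigenvalue $\lambda+1$ exceeds $4$, except the trivial one and possibly the ground states of the two mixed problems. Hence every other exponent exceeds $1$, and $\lambda_1$ is attained by a mixed ground state.

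The case $\kappa_1=\kappa_2$ is explicit. If $\kappa_1>\kappa_2$, then $V$ is strictly increasing on $(0,\pi/2)$. Let $z>0$ be the ground state with $z(0)=0$. Its decreasing rearrangement vanishes at $\pi/2$, has the same $L^2$ norm and no larger Dirichlet integral, and has strictly smaller $\int Vz^2$. So the ground state that vanishes at $\pi/2$ has the strictly smaller eigenvalue. Its extension to the circle has the stated properties. ∎

The finite-energy solution of $\operatorname{div}(Q\nabla W)=0$ in $B_r$ with given boundary values is
$$
W=\sum_jc_j|y|^{\alpha_j}Y_j(\theta).
$$
It minimizes $\int_{B_r}Q|\nabla W|^2$ among functions with those boundary values. By orthogonality,
$$
\int_{B_r}Q|\nabla W|^2=\sum_{j\ge1}c_j^2\alpha_jr^{2\alpha_j+2},\qquad\int_{B_r}\frac Q{|y|^2}|\nabla W|^2=\sum_{j\ge1}c_j^2(\alpha_j+1)r^{2\alpha_j},
$$
$$
r\int_{\partial B_r}Q(\partial_\tau W)^2=\sum_{j\ge1}c_j^2\lambda_jr^{2\alpha_j+2}.
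$$
Since $\alpha_j\ge\alpha>0$ for $j\ge1$, it follows that
$$
\int_{B_r}|\nabla W|^2\le\frac C{r^2}\int_{B_r}Q|\nabla W|^2, \tag{B.1}
$$
$$
(\alpha+2)\int_{B_r}Q|\nabla W|^2\le r\int_{\partial B_r}Q(\partial_\tau W)^2 . \tag{B.2}
$$
On every smaller concentric disc, the projection of $W$ onto $\mathbb R\oplus\mathcal E$ is the sum of the terms with $\alpha_j\le\alpha$. The remainder $W^\perp$ satisfies
$$
\|W^\perp\|_{r/2}\le2^{-\alpha'}\|W^\perp\|_r . \tag{B.3}
$$
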